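# On Fractional Eulerian Numbers and the Absence of Chaos in Maps with Power-Law Memory of Any Order That Is Not an Even Integer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map with power-law memory of order $\alpha$ and step $h$ is equivalent to a Grünwald–Letnikov difference equation with fractional Eulerian weights. On finite time intervals it tends to a fractional differential equation as $h\to0$. We extend this correspondence to infinite time. If $\alpha$ is not an even integer and the generating function is of class $C^{\max(1,\alpha)}$, then all trajectories confined to a given interval approach the zeros of this function once $h$ is below a threshold independent of the initial data. Neither the restriction on $\alpha$ nor the smoothness exponent can be relaxed. For the fractional logistic map of non-even order $\alpha>1$, a single threshold serves for all bounded trajectories. We also exclude chaos in the limiting scalar differential equation.

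## I. INTRODUCTION

Integration of a periodically kicked fractional differential equation of order $\alpha>0$ gives a map in which every past state acts on the present one [1, 2]:
$$x_n=f_n+\varepsilon\sum_{k=0}^{n-1}U_{n-k}\,G(x_k),\qquad \varepsilon=h^\alpha,\qquad U_n=\frac{n^{\alpha-1}}{\Gamma(\alpha)}\quad(n\ge1).\tag{1}$$
Here $h$ is the step, $G$ is the generating function, and the free term $f$ carries the initial data. For the Caputo derivative, $f$ is a polynomial of degree less than $\alpha$. For the Riemann–Liouville derivative, it is a combination of $n^{\alpha-1},\dots,n^{\alpha-\lceil\alpha\rceil+1}$.

Put $g_n=G(x_n)$ and $U_0=0$, and extend these sequences by zero to negative indices. Let $\nabla^\gamma$ denote convolution with $w^\gamma_k=(-1)^k\binom\gamma k$, $k\ge0$, and let $\nabla=\nabla^1$. Edelman's equivalence theorem [2] turns Eq. (1) into
$$\nabla^\alpha x=\varepsilon\,a*g+\nabla^\alpha f,\qquad a=\nabla^\alpha U,\qquad a_k=\frac{A(\alpha-1,k-1)}{\Gamma(\alpha)}\quad(k\ge1),\tag{2}$$
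where
$$A(\beta,k)=\sum_{j=0}^k(-1)^j\binom{\beta+1}{j}(k+1-j)^\beta$$
are the fractional Eulerian numbers of Butzer and Hauss [3]. Ref. [2] also passes to the limit $h\to0$ on a finite time interval and obtains $D^\alpha x=G(x)$.

A limit on finite intervals does not determine long-time behavior. For example, the standard map ($\alpha=2$) has transverse homoclinic orbits for all small $h$ [4], although its limit, the pendulum, is integrable. Ref. [2] asks whether chaos can survive the continuous limit when $\alpha<2$. It also suggests that the fractional logistic and standard maps with parameter $K$ have no chaotic trajectories for $|K|\lesssim h^{-\alpha}$. Absence of chaos in $D^\alpha x=G(x)$ for $0<\alpha<2$ was later formulated as Conjecture 3 of [5]. The analytical work on these maps has concentrated on local stability and on equations for asymptotic cycles [5–7].

The closest global results come from two other fields.

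* **Volterra equations.** Multiplying by $x'$ and using the sign of a Fourier transform goes back to Popov [8]. It was developed for bounded solutions by Londen [9] and Staffans [10]. For $\alpha<1$, solutions of the scalar Caputo equation are monotone [11].
* **Numerical analysis.** Small steps preserve the gradient structure of first order equations under Runge–Kutta methods [12]. For $\alpha<1$, suitable schemes preserve monotonicity [13] or an energy law [14]. Energy laws for $1<\alpha<2$ are known for specially designed implicit schemes [15].

Eq. (1) is explicit and has no exact chain rule. When $\alpha>1$, the usual quadratic bound for the chain rule error exceeds the dissipation at low frequencies, however small $h$ is. We overcome this with a chain rule whose error has order $\alpha+1$. The resulting Theorem 3 is our main result. To our knowledge it is new for all orders $\alpha>1$ to which it applies.

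Sec. II treats integer orders. In Sec. III we obtain the required properties of the Eulerian numbers. In Sec. IV we prove the main theorem, its sharpness, and its continuous counterpart. Secs. V and VI contain a summary and the remaining questions.

## II. MAPS WITH INTEGER POWER-LAW MEMORY

For integer $\alpha$, multiply $x^{(\alpha)}=G(x)$ by $x'$ and integrate by parts. An even order gives a conservation law. An odd order leaves the term $\pm\int(x^{((\alpha+1)/2)})^2dt$, which has a definite sign. So even orders should be exceptional for the maps as well.

We write $\hat x(\theta)=\sum x_ne^{-in\theta}$ for $|\theta|\le\pi$, and
$$\omega(\theta)=1-e^{-i\theta},\qquad q(\theta)=\omega(\theta)^\alpha/\hat a(\theta).\tag{3}$$

**Theorem 1.** *Let $\alpha$ be an even integer and $G(x)=(-1)^{\alpha/2}x$. For all small $h$, the Caputo map Eq. (1) has a bounded trajectory which does not converge.*

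**Proof.** The weights $a_k$ are supported on $1\le k\le\alpha-1$ and sum to one. The symmetry of the classical Eulerian numbers gives $a_k=a_{\alpha-k}$. Hence $(-1)^{\alpha/2}q(\theta)$ is real, continuous near zero, and asymptotic to $\theta^\alpha$.

For small $\varepsilon$ it therefore equals $\varepsilon$ at some $\theta\in(0,\pi)$. Then $x_n=\cos n\theta$ satisfies $\nabla^\alpha x=\varepsilon a*G(x)$ on $\mathbb Z$. Define $f_n$, $n\ge0$, by Eq. (1). Eq. (2) gives $(\nabla^\alpha f)_n=0$ for $n\ge\alpha$, so $f$ is a polynomial of degree less than $\alpha$. ∎

## III. MAPS WITH REAL POWER-LAW MEMORY

We use the standard facts $w^\gamma*w^\delta=w^{\gamma+\delta}$ and $w_n^\gamma=O(n^{-\gamma-1})$, together with $\sum_n w_n^\gamma=0$ for $\gamma>0$. For non-integer $\gamma$, the sequence $w_n^\gamma$ has a full asymptotic expansion with leading term $n^{-\gamma-1}/\Gamma(-\gamma)$. Let $u^\beta_n=n^\beta$ for $n\ge1$ and $u^\beta_n=0$ otherwise.

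**Theorem 2.** *For $\alpha>0$ and $\beta>-1$,*
$$(\nabla^\alpha u^\beta)_n=O(n^{\beta-\alpha}),\qquad(\nabla^{\alpha+1}u^\beta)_n=O(n^{\beta-\alpha-1}),\qquad\sum_{k\ge0}A(\alpha-1,k)=\Gamma(\alpha).\tag{4}$$
*If $\alpha$ is not an integer and $1\le i\le\lceil\alpha\rceil$, then*
$$\sum_{k=0}^{i-1}(-1)^k\binom{i-1}{k}A(\alpha-i,n-k-1)=\frac{\zeta(i-\alpha)}{\Gamma(-\alpha)}\,n^{-\alpha-1}+O(n^{-\alpha-2}).\tag{5}$$

The sum in Eq. (4) was obtained in [2, 3]. The left side of Eq. (5) was shown in [2] to be $o(n^{-i})$, and Eq. (5) gives its exact order. The leading term for $i=1$ also follows from the decay of fractional B-splines found by Unser and Blu [16].

**Proof.** Matching asymptotic expansions term by term, write
$$u^\beta=\sum_{j=0}^{j_0}c_jw^{j-\beta-1}+e,\qquad c_0=\Gamma(\beta+1),\qquad e_n=O(n^{-\alpha-3}).$$
For integer $\beta$ we may take $e$ finitely supported. Split the convolution $w^\alpha*e$ at $n/2$ and use $\nabla w^\alpha=O(n^{-\alpha-2})$. This gives
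$$\nabla^\alpha u^\beta=\sum_jc_jw^{\alpha+j-\beta-1}+w^\alpha*e,\qquad(w^\alpha*e)_n=w_n^\alpha\sum_ke_k+O(n^{-\alpha-2}).\tag{6}$$
The two estimates in Eq. (4) follow. For $\beta=\alpha-1$, only the term $c_0w^0$ in Eq. (6) has a nonzero sum, which proves the third statement.

For non-integer $\beta$ we have [17, Eq. 25.12.12]
$$\sum_{n\ge1}n^\beta z^n=\Gamma(\beta+1)(-\log z)^{-\beta-1}+\zeta(-\beta)+O(1-z)\qquad(z\uparrow1).$$
The first term on the right and the generating functions of the $w^{j-\beta-1}$ contain only non-integer powers of $1-z$. Since $\sum e_k$ converges, it must equal $\zeta(-\beta)$.

For $\beta=\alpha-i$, the sequences $w^{\alpha+j-\beta-1}$ have finite support, and $(\nabla^\alpha u^\beta)_n$ is the left side of Eq. (5). Now Eq. (5) follows from Eq. (6). ∎

We call a kernel $U$ and a free term $f$ *admissible* if $a=\nabla^\alpha U$ and $f$ satisfy, respectively,
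$$a\in\ell^1,\qquad\sum a_k=1,\qquad\sum k\,|(\nabla a)_k|<\infty,\tag{7}$$
$$(\nabla^\alpha f)_n\to0,\qquad\nabla^{\alpha+1}f\in\ell^1.\tag{8}$$
By Theorem 2, the power-law kernel is admissible, and so are all Caputo and Riemann–Liouville free terms. The falling factorial kernel $U_n=w^{-\alpha}_{n-1}$ of fractional difference maps [5] is also admissible. For every admissible kernel,
$$q(\theta)=|\theta|^\alpha e^{i\pi\alpha\,\mathrm{sgn}(\theta)/2}\,(1+o(1))\qquad(\theta\to0).\tag{9}$$

A bounded prehistory also produces an admissible free term. Suppose that $x$ and $G(x)$ are bounded and
$$\nabla^\alpha x=\varepsilon\,a*G(x)\quad\text{on }\mathbb Z.\tag{10}$$
Define $f$ by Eq. (1). For $n\ge0$,
$$\nabla^\alpha f=-\nabla^\alpha(x1_{n<0})+\varepsilon\,a*(G(x)1_{n<0}).$$
So Eq. (8) follows from Eq. (7) and $\sum k|w_k^{\alpha+1}|<\infty$.

## IV. LONG-TIME BEHAVIOR OF SYSTEMS WITH POWER-LAW MEMORY

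### A. Discrete Systems

Put $\nu=\max(1,\alpha)=m+\gamma$, with integer $m$ and $0<\gamma\le1$. For a compact interval $J$ of length $R>0$, let $C^\nu(J)$ consist of the functions whose $m$-th derivative is $\gamma$-Hölder, with Hölder constant $[G^{(m)}]_\gamma$. Set
$$\|G\|_J=\sum_{j=1}^mR^{j-1}\sup_J|G^{(j)}|+R^{\nu-1}[G^{(m)}]_\gamma .$$
For $\alpha\le1$ this is the Lipschitz constant of $G$.

**Theorem 3.** *Let $\alpha>0$ not be an even integer, and let $U$ be admissible. There is $c>0$, depending only on $\alpha$ and $U$, with the following property. Suppose that $G\in C^\nu(J)$, that*
$$h^\alpha\|G\|_J\le c,\tag{11}$$
*and that $f$ is admissible. If a trajectory of Eq. (1) lies in $J$ for all large $n$, then*
$$\sum_n|x_{n+1}-x_n|^{\nu+1}<\infty,\qquad G(x_n)\to0.$$
*In particular, the trajectory converges to a zero of $G$, unless $G$ vanishes on a whole subinterval of $J$.*

In this subsection $C$ denotes constants depending only on $\alpha$ and $U$. Since $\sin(\pi\alpha/2)\ne0$, Eq. (9) lets us fix $\eta<\pi/2$ such that, for $0<|\theta|\le2\eta$,
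$$\hat a(\theta)\ne0,\qquad\frac{\theta\,\mathrm{Im}\,q(\theta)}{\sin(\pi\alpha/2)}\ge\frac12|\theta|^{\alpha+1}.\tag{12}$$
Fix a smooth even function $0\le\psi\le1$, equal to one on $[-\eta,\eta]$ and supported in $[-2\eta,2\eta]$.

Let $D$ and $H$ be the convolutions with symbols $i\theta\psi(\theta)$ and $1-\psi(\theta)$. Their kernels $d_k$ and $H_k$ are real, decay faster than any power, and sum to zero. The operator $D$ is antisymmetric.

In the next two lemmas, $y$ is a finitely supported sequence with values in $[0,1]$, and
$$E=\|\nabla^{(\alpha+1)/2}y\|_2^2=\frac1{2\pi}\int_{-\pi}^\pi|\omega|^{\alpha+1}|\hat y|^2\,d\theta.$$
The first lemma is a Gagliardo–Nirenberg inequality, proved by Hedberg's method [18].

**Lemma 4.** $\|\nabla y\|_{\nu+1}^{\nu+1}\le CE$.

**Proof.** For $\alpha\le1$, use $|\omega|^2\le2|\omega|^{\alpha+1}$.

For $\alpha>1$, put $s=(\alpha+1)/2>1$ and $z=\nabla^sy$. Let $z^*\le C$ be the Hardy–Littlewood maximal sequence of $z$. For each $j\ge0$,
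$$\omega\hat y=\omega\psi(2^j\theta)\hat y+\omega^{1-s}\Big[1-\psi(\theta)+\sum_{l=0}^{j-1}\big(\psi(2^l\theta)-\psi(2^{l+1}\theta)\big)\Big]\hat z.$$
The kernel of $\omega\psi(2^j\theta)$ has $\ell^1$ norm at most $C2^{-j}$. The symbol $\omega^{1-s}(1-\psi)$ is smooth. The $l$-th dyadic symbol is supported where $|\theta|\asymp2^{-l}$, and two integrations by parts bound its kernel by $C2^{l(s-2)}(1+2^{-l}|k|)^{-2}$. Therefore
$$|(\nabla y)_n|\le C\big(2^{-j}+2^{j(s-1)}z_n^*\big).$$
Choosing $2^{-js}\asymp z_n^*$ gives $|(\nabla y)_n|^{2s}\le C(z_n^*)^2$. Summation and the maximal theorem in $\ell^2$ finish the proof. ∎

The second lemma replaces the chain rule.

**Lemma 5.** *Let $\Phi\in C^\nu([0,1])$, $\Phi(0)=0$, and $\Lambda=\|\Phi\|_{[0,1]}$. Then*
$$\Big|\sum_n\Phi(y_n)(Dy)_n\Big|\le C\Lambda E,\qquad\|H\Phi(y)\|_2\le C\Lambda E^{1/2}.$$

**Proof.** Let $V(x)=\int_0^x\Phi$.

1\. Suppose $\alpha\le1$. Then
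$$\big|V(y_{n-k})-V(y_n)-\Phi(y_n)(y_{n-k}-y_n)\big|\le\Lambda|y_{n-k}-y_n|^2.$$
Weight the expression inside the absolute value by $d_k$ and sum over $n$ and $k$. The terms with $V$ cancel, so the first sum in the lemma is bounded by $C\Lambda\|\nabla y\|_2^2$. Also $\|H\Phi(y)\|_2\le C\|\nabla\Phi(y)\|_2\le C\Lambda\|\nabla y\|_2$. Now apply Lemma 4.

2\. From here on $\alpha=m+\gamma>1$. Extend $\Phi$ to $\mathbb R$ by its Taylor polynomials of degree $m$ at $0$ and $1$. This preserves $[\Phi^{(m)}]_\gamma$.

Split $y=L+M$, where $\hat L=\psi(2(m+1)\theta)\hat y$. Both parts are rapidly decreasing and bounded by $C$. On their range the derivatives of $\Phi$ of orders $1,\dots,m$ are bounded by $C\Lambda$. Since the multiplier defining $M$ vanishes near zero, Lemma 4 gives
$$\|M\|_2^2+\|M\|_{\alpha+1}^{\alpha+1}+\|\nabla L\|_{\alpha+1}^{\alpha+1}+\|DL\|_{\alpha+1}^{\alpha+1}\le CE.\tag{13}$$

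3\. The sequence $L$ consists of the integer samples of a Schwartz function with spectrum in $|\theta|\le\eta/(m+1)$. The powers of this function up to order $m+1$ have spectrum in $[-\eta,\eta]$. On samples of such functions $D$ acts as differentiation and $H$ acts as zero. Thus, for every polynomial $Q$ of degree at most $m+1$,
$$DQ(L)=Q'(L)\,DL,\qquad HQ(L)=0.$$

Let $(F,j)$ be either $(\Phi,m)$ or $(V,m+1)$. For each $n$, take for $Q$ the Taylor polynomial of $F$ of degree $j$ at $L_n$. Only the Taylor remainder contributes, so
$$|(DF(L)-F'(L)DL)_n|+|(HF(L))_n|\le\Lambda\sum_k(|d_k|+|H_k|)\,|L_{n-k}-L_n|^{j+\gamma}.$$
By Minkowski's inequality, the $\ell^r$ norm of the right side is at most $C\Lambda\|\nabla L\|_{r(j+\gamma)}^{j+\gamma}$ for every $r\ge1$. We use this three times:
$$\Big|\sum\Phi(L)DL\Big|\le C\Lambda E,\tag{14}$$
$$\|D\Phi(L)-\Phi'(L)DL\|_{(\alpha+1)/\alpha}\le C\Lambda E^{\alpha/(\alpha+1)},\tag{15}$$
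$$\|H\Phi(L)\|_2\le C\Lambda\|\nabla L\|_{2\alpha}^\alpha\le C\Lambda E^{1/2}.\tag{16}$$
Eq. (14) uses $F=V$, $r=1$, and $\sum_n(DV(L))_n=0$. Eq. (16) uses $2\alpha\ge\alpha+1$ and $\|\nabla L\|_\infty\le C$.

4\. By the antisymmetry of $D$,
$$\begin{aligned}\sum\Phi(y)Dy={}&\sum\Phi(L)DL-\sum M\,[D\Phi(L)-\Phi'(L)DL]\\&+\sum[\Phi(y)-\Phi(L)]\,DM+\sum[\Phi(y)-\Phi(L)-\Phi'(L)M]\,DL.\end{aligned}$$
Each of the four sums is at most $C\Lambda E$ in absolute value:

* For the first, this is Eq. (14).
* For the second, use Hölder's inequality with Eqs. (13) and (15).
* The third is bounded by $C\Lambda\|M\|_2^2$.
* The fourth is bounded by $C\Lambda\|DL\|_\infty\|M\|_2^2$ if $\alpha>2$, and by $C\Lambda\|M\|_{\alpha+1}^\alpha\|DL\|_{\alpha+1}$ if $1<\alpha\le2$.

Finally, $\|H\Phi(y)\|_2\le\|H\Phi(L)\|_2+C\Lambda\|M\|_2$, and Eqs. (13) and (16) apply. ∎

**Proof of Theorem 3.**

1\. *Truncation.* An affine change of $x$, with $G$ divided by $R$, makes $J=[0,1]$. It preserves admissibility and $\Lambda=\|G\|_J$. Put $\Phi=G-G(0)$.

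Choose $n_0\ge0$ so that $x_n\in J$ for $n\ge n_0$, and let $\tilde x=x1_{n\ge n_0}$. The sequences $x-\tilde x$ and $\nabla(g-\Phi(\tilde x))$ have finite support. Applying $\nabla$ to Eq. (2), we find
$$\tilde\sigma:=\nabla^{\alpha+1}\tilde x-\varepsilon(\nabla a)*\Phi(\tilde x)\in\ell^1.$$
For $N>n_0$, let $y=\tilde x1_{n\le N}$ and define $\sigma$ by
$$\nabla^{\alpha+1}y=\varepsilon(\nabla a)*\Phi(y)+\sigma.\tag{17}$$
By causality, $\sigma_n=\tilde\sigma_n$ for $n\le N$. For $n>N$, only lags $k\ge n-N$ contribute to the convolutions, so
$$\sum_{n>N}|\sigma_n|\le\sum_kk\big(|w_k^{\alpha+1}|+\varepsilon\Lambda|(\nabla a)_k|\big)<\infty.$$
Hence $\|\sigma\|_1\le B$, with $B$ independent of $N$.

2\. *Low frequencies.* We use the local form of Wiener's lemma [19]: on a closed arc where $\hat a\neq0$, the function $1/\hat a$ agrees with the transform of an $\ell^1$ sequence. So $i\theta\psi/(\omega\hat a)$ is the transform of some $b\in\ell^1$.

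Multiply the transform of Eq. (17) by $\hat b\,\overline{\hat y}$ and integrate:
$$\frac1{2\pi}\int i\theta\,\psi\,q\,|\hat y|^2d\theta=-\varepsilon\sum\Phi(y)Dy+\sum y\,(b*\sigma).$$
Take real parts. Eq. (12) and Lemma 5 give
$$\int\psi\,|\omega|^{\alpha+1}|\hat y|^2d\theta\le C\varepsilon\Lambda E+CB.\tag{18}$$

3\. *High frequencies.* On the support of $1-\psi$ we may divide the transform of Eq. (17) by $\omega^{\alpha+1}$. No division by $\hat a$ is needed here. Lemma 5 gives
$$\|Hy\|_2\le C\varepsilon\|H\Phi(y)\|_2+CB\le C\varepsilon\Lambda E^{1/2}+CB.\tag{19}$$

4\. *Conclusion.* Since $\psi+(1-\psi)^2\ge3/4$, Eqs. (18) and (19) imply
$$E\le C(\varepsilon\Lambda+\varepsilon^2\Lambda^2)E+C(B+B^2).$$
Choose $c$ with $C(c+c^2)\le1/2$. As $E$ is finite, it is then bounded independently of $N$. By Lemma 4, $\nabla x\in\ell^{\nu+1}$.

In particular, $x_{n-k}-x_n\to0$ and $g_{n-k}-g_n\to0$ for each $k$. Dominated convergence gives $(\nabla^\alpha x)_n\to0$ and $(a*g)_n-g_n\to0$. Eqs. (2) and (8) now yield $g_n\to0$. The limit points of a bounded sequence with $\nabla x\to0$ form an interval, which proves the last statement. ∎

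For the fractional standard map, $G=-K\sin x$ with $K\ne0$, Eq. (11) holds when $h^\alpha|K|(1+R)^{\nu-1}$ is small enough. For the logistic map the dependence on $R$ can be removed. This gives the scaling suggested in [2].

**Theorem 6.** *Let $\alpha>1$ not be an even integer, let $U$ be admissible, and let $G(x)=Kx(1-x)$. There is $c'>0$, depending only on $\alpha$ and $U$, such that for $0<h^\alpha|K|\le c'$ every bounded trajectory with an admissible free term converges to $0$ or to $1$.*

**Proof.** Put $\kappa=\varepsilon|K|$ and $\rho=\limsup|x_n|$. We may assume $\rho>0$. On $J=[-\rho-1,\rho+1]$ we have $\varepsilon\|G\|_J\le C\kappa(\rho+1)$. By Theorem 3, it suffices to show that $\kappa\rho\to0$ as $\kappa\to0$, uniformly over bounded trajectories.

Fix a Schwartz function $\phi\ge0$ with $\phi(0)>0$, $\int\phi=1$, and spectrum in $[-\eta,\eta]$. For $S\ge1$, put $\phi_n^S=\phi(n/S)/S$. This sequence sums to one, and its transform is supported in $[-\eta,\eta]$. Since $w^{\alpha-1}$ is summable with sum zero,
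$$\|\nabla^\alpha\phi^S\|_1\le\frac CS\sum_k|w_k^{\alpha-1}|\min(1,k/S)=:\frac{\delta(S)}S,\qquad\delta(S)\to0\quad(S\to\infty).$$
Let $b'\in\ell^1$ have transform $\psi/\hat a$. Convolving Eq. (2) with $\phi^S*b'$ gives
$$\varepsilon\,\phi^S*g=b'*(\nabla^\alpha\phi^S)*x-\phi^S*b'*\nabla^\alpha f.$$
Let $n\to\infty$ along a subsequence with $|x_n|\to\rho$, and use $(\phi^S*x^2)_n\ge\phi(0)x_n^2/S$. We obtain
$$\kappa\big(\phi(0)\rho^2/S-\rho\big)\le C\rho\,\delta(S)/S.$$
Thus $\phi(0)\kappa\rho\le\kappa S+C\delta(S)$. Choose first $S$ large and then $\kappa$ small. ∎

### B. Systems with Less Regular Generating Functions

The exponent $\nu$ in Theorem 3 cannot be lowered.

**Theorem 7.** *Let $\alpha>0$ not be an even integer, let $U$ be the power-law kernel, and let $h_j\to0$ be any sequence of steps. There is a function $G$, belonging to $C^\beta([-1,1])$ for every $\beta<\nu$, such that for each $h=h_j$ Eq. (10) has a nonconstant periodic solution with values in $[-1,1]$.*

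By Sec. III, these solutions are trajectories of Eq. (1) with admissible free terms.

**Proof.**

1\. Suppose $\alpha\le1$. Then $q(\pi)<0$, because the Abel sum of $\sum(-1)^nn^{\alpha-1}$ is negative. Take $G(x)=x\log|x|$ and $x_n=(-1)^ne^{q(\pi)/\varepsilon}$.

2\. Suppose $\alpha>1$. We construct a cycle whose ascending and descending branches visit interlaced points. Put $p=\lceil\alpha\rceil$ and $\varsigma=\sin(\pi\alpha/2)$, and expand
$$\sin^{2p+1}t=\sum_{l=1}^{2p+1}b_l\sin lt,\qquad b_1>0.$$
For a large integer $T$, set $\theta=2\pi/T$, $t_n=(n+\frac14)\theta$, and
$$X_T(t)=\sum_lc_l\cos lt=\Pi_T(\cos t),\qquad c_l=\frac{\varsigma\,\theta^\alpha b_l}{\mathrm{Im}\,q(l\theta)}.$$
Here $\Pi_T$ is a polynomial of degree at most $2p+1$. By Eq. (9), $c_l\to b_ll^{-\alpha}$ as $T\to\infty$.

With $\mu=(\alpha-1)/2>0$, the limiting function satisfies
$$-X_\infty'(t)=\frac1{\Gamma(\mu)}\int_0^\infty\tau^{\mu-1}\sum_lb_le^{-l^2\tau}\sin lt\,d\tau.$$
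The inner sum solves the Dirichlet heat equation on $[0,\pi]$ with nonnegative data, so it is nonnegative. For large $\tau$ it is at least $\frac12b_1e^{-\tau}\sin t$, since $|\sin lt|\le l\sin t$. Hence $\Pi_\infty'>0$ on $[-1,1]$. For large $T$, the inverses $\Pi_T^{-1}$ therefore exist and have uniformly bounded derivatives of each order.

3\. The sequence $x_n=X_T(t_n)$ satisfies $\nabla^\alpha x=a*v$, where
$$v_n=\sum_lc_l\,\mathrm{Re}\,q(l\theta)\cos lt_n-\varsigma\,\theta^\alpha\sin^{2p+1}t_n.$$
The first sum equals $\theta^\alpha Q_T(\cos t_n)$, where $Q_T$ is a polynomial of bounded degree with bounded coefficients.

Define the polynomial $\Psi_T$ by $\Psi_T(\cos t)=\sin^{2p+1}t\,\sin Tt$. Since $\sin Tt_n=1$,
$$v_n=F_T(x_n),\qquad F_T=\theta^\alpha(Q_T-\varsigma\Psi_T)\circ\Pi_T^{-1}.$$
A derivative with respect to $\cos t$ is $-(\sin t)^{-1}d/dt$. It lowers the power of $\sin t$ by at most two and produces at most one factor $T$. Thus $\|F_T\|_{C^l}=O(T^{l-\alpha})$ for $0\le l\le p$.

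Extend $F_T$ by Taylor polynomials and a cutoff to a $C^p$ function supported in a fixed interval $[-R_0,R_0]$, keeping these bounds. Interpolation gives
$$\|F_T\|_{C^\beta}=O(T^{\beta-\alpha})\to0\qquad(\beta<\alpha).$$

4\. Choose disjoint intervals $[z_j-R_0r_j,\,z_j+R_0r_j]\subset[-1,1]$ and exponents $\beta_j\uparrow\alpha$. Put
$$G(x)=\sum_jh_j^{-\alpha}r_j\,F_{T_j}\big((x-z_j)/r_j\big),$$
with $T_j$ so large that the $j$-th term has $C^{\beta_j}$ norm at most $2^{-j}$. The series converges in $C^\beta$ for every $\beta<\alpha$. For $h=h_j$, the required solution is $z_j+r_jX_{T_j}(t_n)$. ∎

### C. Continuous Systems

The Caputo problem for $D^\alpha x=G(x)$, and the Riemann–Liouville problem with finite $x(0)$, are equivalent to
$$x(t)=f(t)+\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}G(x(\tau))\,d\tau,\tag{20}$$
where $f$ is a finite combination of powers $t^\beta$ with $0\le\beta<\alpha$ (see [2]).

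The chain rule is now exact, so $G$ need only be continuous. The orders $\alpha<1$ are covered by the monotonicity theorem of [11]. The following proof adapts the classical method [8–10] to higher orders and to free terms that may grow.

**Theorem 8.** *Let $\alpha>1$ not be an even integer, let $G$ be continuous, and let $x$ be a bounded continuous solution of Eq. (20) on $[0,\infty)$. Then every locally uniform limit of translates $x(t_j+\cdot)$, $t_j\to\infty$, is a constant zero of $G$. In particular, $G(x(t))\to0$, and $x(t)$ converges if $G$ has no interval of zeros.*

**Proof.**

1\. Extend $x$, $f$, and $g=G(x)$ by zero to $t<0$. Let $\partial^\alpha$ be the causal operator with symbol $(i\xi)^\alpha$. Away from zero its kernel is $t_+^{-\alpha-1}/\Gamma(-\alpha)$. We have $\partial^\alpha x=g+r$, where for $t>0$ the function $r$ is a combination of the decaying powers $t^{\beta-\alpha}$.

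Fix an integer $l>\alpha$. By scaling, the $l$-th difference of $t_+^{\alpha-1}$ with step $\tau$ has $L^1$ norm equal to a finite constant times $\tau^\alpha$. Also, $f^{(l)}$ is bounded on $[1,\infty)$. Hence the $l$-th differences of $x$ are $O(\tau^\alpha)$ uniformly on $[1,\infty)$. By Marchaud's inequality [20], a bounded function with this property has finite $C^\beta([1,\infty))$ norm for every $\beta<\alpha$. Note that $1<s:=(\alpha+1)/2<\alpha$.

2\. For large $T$, take two smooth cutoffs with derivatives bounded uniformly in $T$:

* $\chi$ equals one on $[3,T]$ and is supported in $[2,T+1]$;
* $\chi_1$ equals one on $[5,T-2]$ and is supported in $[4,T-1]$.

Then $y=\chi x$ belongs to $H^s(\mathbb R)$. In the duality between $H^{1-s}$ and $H^{s-1}$,
$$\langle\partial^\alpha y,y'\rangle=\frac{\sin(\pi\alpha/2)}{2\pi}\int|\xi|^{\alpha+1}|\hat y|^2d\xi.\tag{21}$$
We show that this is bounded uniformly in $T$ by splitting $y'=(1-\chi_1)y'+\chi_1x'$.

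The function $(1-\chi_1)y'$ is supported in two intervals of length three and is bounded in $H^{s-1}$. Split $y$ smoothly into a part supported within distance two of these intervals and a part vanishing within distance one of them. The first part is bounded in $H^s$, so its image under $\partial^\alpha$ is bounded in $H^{1-s}$. The image of the second part is bounded on the two intervals, because the kernel is integrable away from zero. Thus $\langle\partial^\alpha y,(1-\chi_1)y'\rangle=O(1)$.

On the support of $\chi_1$, causality gives $\partial^\alpha y=G(x)+r_1$, where
$$r_1(t)=r(t)-\frac1{\Gamma(-\alpha)}\int_0^3(t-\tau)^{-\alpha-1}(1-\chi(\tau))\,x(\tau)\,d\tau.$$
This function is bounded and has an integrable derivative on $[4,\infty)$. With $V'=G$,
$$\langle\partial^\alpha y,\chi_1x'\rangle=-\int\chi_1'\,V(x)\,dt-\int(\chi_1r_1)'\,x\,dt=O(1).$$

3\. Since $\sin(\pi\alpha/2)\ne0$, the integral in Eq. (21) is bounded in $T$. For each fixed step, the $l$-th difference of $x$ therefore belongs to $L^2(3,\infty)$. It is uniformly continuous, so it tends to zero. A limit of translates is thus bounded and has all its $l$-th differences equal to zero. It is therefore a constant $x_*$.

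Finally, test $\partial^\alpha x=g+r$ against $\varphi(\cdot-t_j)$, where $\varphi\in C_c^\infty$ and $\int\varphi=1$. The adjoint of $\partial^\alpha$ maps $\varphi$ to an integrable function with zero integral. Dominated convergence gives $G(x_*)=0$.

The translates are precompact by step 1, and the limit set of $x$ is connected. The remaining statements follow. ∎

For even $\alpha$ the theorem fails, as $G(x)=(-1)^{\alpha/2}x$ and $x=\cos t$ show.

## V. SUMMARY

The equivalence Eq. (2), combined with the decay of the fractional Eulerian numbers (Theorem 2), controls maps with power-law memory for all time. If $\alpha$ is not even and Eq. (11) holds, trajectories confined to $J$ approach the zeros of $G$ (Theorem 3). They cannot approach a nontrivial cycle or remain chaotic. For the logistic nonlinearity with $\alpha>1$, one bound on $h^\alpha|K|$ gives convergence of all bounded trajectories (Theorem 6).

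The main theorem fails at every even order (Theorem 1) and for every smaller smoothness exponent (Theorem 7). The limiting equation has the same long-time behavior as the maps (Theorem 8). Together with [11], this proves Conjecture 3 of [5] for bounded solutions of the scalar equation, and extends it to all non-even orders above two.

## VI. CONCLUSION

Chaos present at a finite step disappears from any fixed bounded interval at a positive value of $h$, provided that $\alpha$ is not even and $G$ is sufficiently smooth. The small-step chaos of the regular standard map depends on the vanishing of $\sin(\pi\alpha/2)$ at $\alpha=2$.

Our results concern bounded trajectories of systems with one variable. They do not cover coupled equations of small total order, or rotating trajectories of the standard map. We have not computed the best constant in Eq. (11), and we do not know whether its dependence on $R$ can be removed for the standard map with $\alpha>1$. The cycles in Theorem 7 use free terms generated by a prehistory. For non-integer $\alpha$, we have not shown that they can be reached from Caputo initial data.
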